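\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Level smoothing and Ramsey upper densities of infinite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite graph $F$, let $\omega\cdot F$ be the disjoint union of countably many copies of $F$, and let $\lambda(F)$ be the minimum of $|N(I)|/|I|$ over the non-empty independent sets of $F$.  We prove that the Ramsey upper density of $\omega\cdot F$ is
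\[
\rho(\omega\cdot F)=\varphi(\lambda(F))
\]
for an explicit algebraic function $\varphi$ with two branches.  This solves, for every $F$, the infinite factor problem studied by Lamaison and by Balogh and Lamaison.  For the triangle the value is $(21+\sqrt{12})/33=0.7413\ldots$, where the previous lower bound was $0.6220\ldots$.  We also prove Lamaison's conjecture that the function $f$ governing Ramsey upper densities equals $\varphi$, which gives an explicit formula for every locally finite forest.  The proof sorts the vertices by the colour of the tails that they start.  Vertices with mixed roles can be covered in both colours, and each of the two pure classes has bounded clique number in the opposite colour.  A smoothing inequality, proved with a telescoping energy, then shows that the pure classes cannot obstruct both colours over a long range of scales.
\end{abstract}

\section{Introduction}

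The upper density of a set $S\subseteq\N=\{1,2,\ldots\}$ is
\[
\limsup_{n\to\infty}\frac{|S\cap[n]|}{n}.
\]
For a countably infinite graph $H$, the \emph{Ramsey upper density} $\rho(H)$ is the supremum of all $\theta$ such that every red--blue colouring of the edges of $K_\N$ contains a monochromatic copy of $H$ whose vertex set has upper density at least $\theta$.

The subject begins with Erd\H{o}s and Galvin, who placed the density of the infinite path between $2/3$ and $8/9$~\cite{EG93}.  After improvements by DeBiasio and McKenney~\cite{DM19} and by Lo, Sanhueza-Matamala and Wang~\cite{LSW18}, the exact value $(12+\sqrt8)/17$ was found by Corsten, DeBiasio, Lamaison and Lang~\cite{CDLL19}.  Lamaison~\cite{Lam23} then showed that the densities of many locally finite graphs are values of a single function $f$, defined by an optimization problem over Lipschitz functions (Definition~\ref{def:f}).  Put
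\[
\varphi(\lambda)=
\begin{cases}
\dfrac{2\lambda^2+3\lambda+7+2\sqrt{\lambda+1}}{4\lambda^2+4\lambda+9},&0\le\lambda\le3,\\[3mm]
\dfrac{\lambda+1}{2\lambda},&\lambda\ge3.
\end{cases}
\]
He proved that
\[
\frac{\lambda+1}{2\lambda+1}\le f(\lambda)\le\varphi(\lambda),
\]
with equality on the right for $\lambda\le1$, and conjectured that $f=\varphi$ everywhere.

For a finite graph $F$, the \emph{infinite $F$-factor} $\omega\cdot F$ consists of countably many disjoint copies of $F$.  Determining $\rho(\omega\cdot F)$ is the infinite counterpart of the problem on multiple copies solved by Burr, Erd\H{o}s and Spencer~\cite{BES75}.  Let
\[
\lambda(F)=\min\left\{\frac{|N(I)|}{|I|}:\ \emptyset\ne I\subseteq V(F)\text{ independent}\right\}.
\]
The known bounds are
\[
f\left(\frac{|V(F)|}{\alpha(F)}-1\right)\le\rho(\omega\cdot F)\le f(\lambda(F)).
\]
The lower bound is due to Balogh and Lamaison~\cite{BL23}.  The upper bound is due to Lamaison, who also showed that it is attained if some minimizing set $I$ has an independent neighbourhood~\cite{Lam23}.  This left two questions.  The two arguments of $f$ differ in general, and even when they agree, the value of $f$ was unknown beyond $1$.  We answer both.

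\begin{theorem}[Main theorem]\label{thm:main}
For every finite graph $F$ with at least one vertex,
\[
\rho(\omega\cdot F)=\varphi(\lambda(F)).
\]
\end{theorem}

For example,
\[
\rho(\omega\cdot K_3)=\frac{21+\sqrt{12}}{33},\qquad
\rho(\omega\cdot C_5)=\frac{16+\sqrt{10}}{24},\qquad
\rho(\omega\cdot K_r)=\frac{r}{2r-2}\quad(r\ge4).
\]
For the triangle, the best lower bound known to us was $1-1/\sqrt7$~\cite{BL23}.  The theorem also covers graphs whose density had not been expressed through $f$.  If $F$ is obtained from $K_6$ by adding a vertex of degree two, the bounds above are $f(5/2)$ and $f(2)$, and the answer is $\varphi(2)$.

\begin{theorem}[Lamaison's conjecture]\label{thm:conj}
For every $\lambda>0$, we have $f(\lambda)=\varphi(\lambda)$.
\end{theorem}

This makes every result of~\cite{Lam23} that is stated through $f$ explicit.  For instance, the infinite rooted tree in which each vertex has $k$ children has density $(21+\sqrt{12})/33$ for $k=2$, and $(k+1)/(2k)$ for $k\ge3$.

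The plan of the proof resembles that of Chen's work on relative Tur\'an densities of ordered triangle-tails~\cite{Chen26}.  There the vertices are split according to whether they start a tail, the split gives a capacity inequality on each level, and a telescoping energy bounds the number of levels that can beat the baseline.  Our proof has a similar shape, although none of the theorems of~\cite{Chen26} applies directly.  Our tails are infinite families of monochromatic cliques, and our levels are the scales of the initial segments of $\N$.

Two ingredients are new.  The first is a role split that combines two earlier ways of colouring vertices: by their edges to distant vertices, as in~\cite{CDLL19,Lam23}, and by the monochromatic cliques that contain them, as in~\cite{BL23}.  Where the two rules disagree, a vertex can be used by both colours.  The second is the energy
\[
\Psi(x,y)=\frac{(x+y)^{K}}{(xy)^{(K-1)/2}},
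\]
which is analogous to the martingale variance in~\cite{Chen26}.  For $\lambda>1$, the obstructions to the two colours can grow at the same time and need not alternate from scale to scale.  The energy controls all interleavings at once.  The step between these two ingredients, by regularity and matching duality, follows~\cite{CDLL19,Lam23}.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes the constants and reduces factors to finite packings.  Section~\ref{sec:roles} gives the role split, and Section~\ref{sec:smoothing} proves the smoothing theorem.  Section~\ref{sec:forcing} derives the lower bound in Theorem~\ref{thm:main}.  Section~\ref{sec:sharpness} presents Lamaison's matching colourings in our notation.  Section~\ref{sec:f} proves Theorem~\ref{thm:conj} and treats forests.

\section{Preliminaries}\label{sec:prelim}

Given $\lambda>0$, we write
\[
q=\frac1\lambda,\qquad
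K=\begin{cases}
2/(1-q),&q\le1/3,\\
1+2q+2\sqrt{q(1+q)},&q\ge1/3,
\end{cases}
\qquad
\sigma=\frac{K-1}{2}.
\]
Note that $K>2$.

\begin{lemma}[Constants]\label{lem:constants}
If $q\le1/3$, then $Kq=2\sigma-1\le1$.  If $q\ge1/3$, then $\sigma\ge1$ and $Kq=\sigma^2$.  In both cases
\[
\varphi(\lambda)=1-\frac1{2+qK}.
\]
\end{lemma}

\begin{proof}
For $q\le1/3$ we have $Kq=K-2=2/(\lambda-1)$, and the claims follow.  For $q\ge1/3$ we have $\sigma=q+\sqrt{q(1+q)}\ge1$, and $(\sigma-q)^2=q+q^2$ gives $\sigma^2=Kq$.  With $p=\sqrt{\lambda+1}$ we have $\sigma=1/(p-1)$, so
\[
1-\frac1{2+\sigma^2}=\frac{\lambda+3-2p}{2\lambda+5-4p}.
\]
Multiplying the numerator and denominator by $2\lambda+5+4p$ gives $\varphi(\lambda)$.
\end{proof}

A pair $(V,W)$ of disjoint vertex sets is \emph{$\eta$-regular} if the densities of $(V',W')$ and $(V,W)$ differ by at most $\eta$ whenever $V'\subseteq V$ and $W'\subseteq W$ satisfy $|V'|\ge\eta|V|$ and $|W'|\ge\eta|W|$.

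\begin{theorem}[Regularity lemma~\cite{Sze78,KS96}]\label{thm:regularity}
For every $\eta>0$ and $p\in\N$ there is $k_0$ with the following property.  Let $G$ be a graph on $N\ge k_0$ vertices, partitioned into at most $p$ parts.  Then there are $k\le k_0$ disjoint clusters of equal size, each contained in one part, which together contain all but at most $\eta N$ vertices, such that each cluster forms an $\eta$-regular pair with all but at most $\eta k$ of the others.
\end{theorem}

This form follows from the usual one with parameter $\eta^2/8$ by discarding the clusters that lie in too many irregular pairs.  We also use Ramsey's theorem, the max-flow min-cut theorem, and the following consequence of the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}: a bipartite graph of density at least $1/4$ contains $K_{m,m}$ once both sides are large in terms of $m$.

Suppose that $F$ has an isolated vertex, so that $\lambda(F)=0$ and $\varphi(0)=1$.  Every colouring has an infinite monochromatic clique of density zero.  Place one isolated vertex of each copy of $F$ outside this clique, using all the outside vertices, and place the remaining vertices inside it.  This proves Theorem~\ref{thm:main} for such $F$.

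From now on $F$ has $v$ vertices, none of them isolated.  In statements about $F$ we take $\lambda=\lambda(F)>0$, and we fix an independent set $I$ with $|N(I)|=\lambda|I|$.  Each definition made for red has a blue counterpart.

\begin{definition}[Pieces]
In a colouring of $K_\N$, a non-empty set $P$ is a \emph{red piece} if, for every finite $Z\subseteq\N\setminus P$, some red copy of $F$ contains $P$ and avoids $Z$.  Let $u_\red(n)$ be the least number of elements of $[n]$ left uncovered by a family of disjoint red pieces.
\end{definition}

\begin{lemma}[Assembling a factor]\label{lem:assemble}
If $\liminf u_\red(n)/n\le\theta<1$, then there is a red copy of $\omega\cdot F$ of upper density at least $1-\theta$.
\end{lemma}

\begin{proof}
We work in stages.  Let $W$ be the finite set occupied by the copies of $F$ chosen before stage $i$.  Take $n\ge i$ with $u_\red(n)+v|W|\le(\theta+1/i)n$, and take a finite family of disjoint red pieces attaining $u_\red(n)$.  Discard the pieces that meet $W$.  Pieces have at most $v$ vertices, so this uncovers at most $v|W|$ further vertices.  Extend the remaining pieces one at a time to red copies of $F$, each time avoiding $W$, the other pieces and the earlier extensions.  At least $(1-\theta-1/i)n$ elements of $[n]$ are now covered.  The union of all stages is the required factor.
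\end{proof}

\section{The role split for infinite factors}\label{sec:roles}

\begin{definition}[Tails]
A finite non-empty set $Q$ \emph{starts a red tail} if it is a red clique and its common red neighbourhood contains infinitely many disjoint red copies of $K_v$.  A vertex $x$ starts a red tail if $\{x\}$ does.
\end{definition}

This property passes to non-empty subsets of $Q$.

\begin{lemma}[Three kinds of pieces]\label{lem:pieces}
Each of the following is a red piece:
\begin{enumerate}[label=(\alph*)]
\item the vertex set of a red $K_v$;
\item a single vertex that starts a red tail;
\item a disjoint union $Q\cup J$, where $Q$ starts a red tail, $|Q|=|N(I)|$, $|J|=|I|$, and all edges between $Q$ and $J$ are red.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate.  For (c), let $Z$ be finite and disjoint from $Q\cup J$.  Map $I$ to $J$ and $N(I)$ to $Q$.  Map the other vertices of $F$ into a red $K_v$ that lies in the common red neighbourhood of $Q$ and avoids $Z\cup J$.  Every edge of $F$ meeting $I$ has its other end in $N(I)$, so this copy is red.
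\end{proof}

\begin{proposition}[Role decomposition]\label{prop:roles}
There is $m=m(v)\ge v$ such that every colouring of $K_\N$ admits a partition $\N=Z\cup M\cup R\cup B$, with $Z$ finite, for which:
\begin{enumerate}[label=(\roman*)]
\item $M$ can be partitioned into red pieces, and also into blue pieces;
\item every $m$-subset of $R$ contains a $v$-set that starts a red tail;
\item every $m$-subset of $B$ contains a $v$-set that starts a blue tail.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find a partition $\N=Z_0\cup M\cup R_0\cup B_0$ such that $Z_0$ is finite, (i) holds, $R_0$ has no blue $K_v$, and $B_0$ has no red $K_v$.

Suppose that some vertex $x$ starts no tail of either colour.  Take a maximal family of disjoint red copies of $K_v$ in the red neighbourhood of $x$, and a maximal family of disjoint blue copies in its blue neighbourhood.  Both families are finite.  Let $Z_0$ consist of their vertices and $x$.  Let $B_0$ be the rest of the red neighbourhood, let $R_0$ be the rest of the blue neighbourhood, and put $M=\emptyset$.

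Otherwise, let $T$ be the set of vertices that start a red tail, so that every vertex outside $T$ starts a blue tail.  Let $M_1$ be the union of a maximal family of disjoint blue copies of $K_v$ in $T$.  Let $M_2$ be the union of a maximal family of disjoint red copies of $K_v$ in $\N\setminus T$.  Put
\[
Z_0=\emptyset,\qquad M=M_1\cup M_2,\qquad R_0=T\setminus M_1,\qquad B_0=\N\setminus(T\cup M_2).
\]
The singletons of $M_1$ and the cliques of $M_2$ partition $M$ into red pieces.  The cliques of $M_1$ and the singletons of $M_2$ partition it into blue pieces.  Maximality gives the conditions on $R_0$ and $B_0$.

Now call a red clique $Y\subseteq R_0$ of size $v^2$ \emph{bad} if none of its $v$-subsets starts a red tail.  If $Y$ is bad, then only finitely many vertices of $R_0$ send $v$ or more red edges to $Y$.  Indeed, otherwise some $v$-subset of $Y$ has infinitely many common red neighbours in $R_0$.  Since $R_0$ has no blue $K_v$, these neighbours include an infinite red clique, and the subset starts a red tail.

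Assume that there are infinitely many disjoint bad cliques.  By the last paragraph we can select $Y_1,\ldots,Y_v$ among them so that, for $i<j$, each vertex of $Y_j$ sends at most $v-1$ red edges to $Y_i$.  Choose $y_v\in Y_v$, then $y_{v-1}\in Y_{v-1}$, and so on, each joined in blue to all the vertices already chosen.  This is possible because at most $(v-1)^2<v^2$ candidates are excluded at each step.  We obtain a blue $K_v$ in $R_0$, a contradiction.

Hence a maximal family of disjoint bad cliques is finite.  Remove its vertices from $R_0$ to obtain $R$, which contains no bad clique.  Let $m$ be the Ramsey number $r(K_{v^2},K_v)$.  Every $m$-subset of $R$ contains a red $K_{v^2}$, and (ii) follows.  Obtain $B$ from $B_0$ in the same way, and let $Z$ consist of $Z_0$ and all removed vertices.
\end{proof}

\section{Smoothing lemmas}\label{sec:smoothing}

This section depends only on the number $q>0$.  We refer to the variables $s$ and $t$ as levels.

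\begin{definition}[Profiles]\label{def:profile}
A \emph{profile} on an interval $D\subseteq(0,\infty)$ is a pair of functions $a,b:D\to[0,\infty)$ such that, for all $s,t\in D$,
\begin{equation}\label{eq:profile}
a(s)\ge t+qb(t)\qquad\text{or}\qquad b(t)\ge s+qa(s).
\end{equation}
\end{definition}

No monotonicity or continuity is assumed.  Our aim is to show that $a(t)+b(t)$ cannot stay below $K't$ for long when $K'<K$.  For $x,y>0$ define
\[
\Psi(x,y)=\frac{(x+y)^K}{(xy)^\sigma}=(x+y)\left(\frac{(x+y)^2}{xy}\right)^{\sigma}.
\]
This function is symmetric and homogeneous of degree one, and $\Psi(x,y)\ge x+y$.

\begin{lemma}[Energy inequality]\label{lem:energy}
If $0<x\le x'$ and $y>qx$, then
\[
\frac{\Psi(x,y)}{\Psi(x',y)}\ge1-\frac{x'-x}{K(y-qx)}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $y=1$.

First let $q\le1/3$, and put $e=x+K(1-qx)$.  The right side equals $(e-x')/(e-x)$, so we may assume $x'<e$.  For $z\in[x,x']$, the bound $Kq\le1$ gives
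\[
K(1-qz)=e-z+(1-Kq)(z-x)\ge e-z>0.
\]
Since $K=2\sigma+1$ and $Kq=2\sigma-1$, we have the identity
\[
z(1+z)-\bigl((\sigma+1)z-\sigma\bigr)K(1-qz)=\sigma(2\sigma+1)(z-1)^2.
\]
Therefore
\[
\frac{d}{dz}\log\Psi(z,1)=\frac{(\sigma+1)z-\sigma}{z(1+z)}\le\frac1{K(1-qz)}\le\frac1{e-z}.
\]
Integrating from $x$ to $x'$ proves the claim.

Now let $q\ge1/3$, so that $\sigma\ge1$ and $Kq=\sigma^2$.  Put
\[
X=\frac{1+x}{1+x'},\qquad Y=\frac{x'}{x}X^2.
\]
Direct calculation gives
\[
X=1-\frac{x'-x}{1+x}\,X,
\qquad
Y-1=\frac{(x'-x)(1-xx')}{x(1+x')^2}=-\frac{x'-x}{1+x}\,X\left(1-\frac Xx\right).
\]
By Bernoulli's inequality $Y^\sigma\ge1+\sigma(Y-1)$,
\[
\frac{\Psi(x,1)}{\Psi(x',1)}=XY^\sigma\ge1-\frac{x'-x}{1+x}\left(X+\sigma X^2-\frac{\sigma X^3}{x}\right).
\]
It suffices to show that the last bracket is at most $(1+x)/(K-\sigma^2x)$.  Multiply by $\sigma$, and substitute $u=\sigma X$ and $z=\sigma x$.  The condition $qx<1$ becomes $z<2+1/\sigma$, so $0<z<3$.  The required bound will follow from the two inequalities
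\begin{equation}\label{eq:cubic}
u+u^2-\frac{u^3}{z}\le\frac{1+z}{3-z}\le\frac{\sigma+z}{2\sigma+1-\sigma z}.
\end{equation}
The second holds because both denominators are positive and
\[
(\sigma+z)(3-z)-(1+z)(2\sigma+1-\sigma z)=(\sigma-1)(1-z)^2\ge0.
\]
For the first, fix $z$.  The left side is maximized over $u>0$ at the unique positive number $u$ with $z=3u^2/(1+2u)$.  At that point
\[
u+u^2-\frac{u^3}{z}=\frac{2u+u^2}{3},
\qquad
\frac{1+z}{3-z}=\frac{1+2u+3u^2}{3(1+2u-u^2)},
\]
and $1+2u-u^2>0$ because $z<3$.  Finally,
\[
1+2u+3u^2-(2u+u^2)(1+2u-u^2)=(1-u^2)^2\ge0.
\]
This proves~\eqref{eq:cubic}.
\end{proof}

\begin{theorem}[Level smoothing]\label{thm:smoothing}
Let $0<K'<K$, and put $\mu=\sqrt{K'/K}$.  If $(a,b)$ is a profile on $[1,\Lambda]$ with
\[
a(t)+b(t)\le K't\qquad(1\le t\le\Lambda),
\]
then
\[
\Lambda\le C(q,K'):=\frac1\mu\left(\frac{K^{2K+1}}{\mu}\right)^{1/(1-\mu)}.
\]
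\end{theorem}

\begin{proof}
Let $t_i=K\mu^{-i}$.  If $\Lambda<t_1$, there is nothing to prove.  Otherwise let $n\ge1$ be the largest index with $t_n\le\Lambda$.  For $0\le i\le n$ put
\[
a_i=\min_{i\le j\le n}a(t_j),\qquad b_i=\min_{i\le j\le n}b(t_j),\qquad c_i=a_i+b_i.
\]
These sequences are non-decreasing and $c_i\le K't_i$.  In particular,
\begin{equation}\label{eq:budget}
c_{i+1}\le\mu Kt_i\qquad(0\le i<n).
\end{equation}
For $s\ge K$ we have $b(1)\le K'<s$, so~\eqref{eq:profile} with $t=1$ gives $a(s)\ge1$.  The same holds for $b$, and hence $a_0,b_0\ge1$.  Applying~\eqref{eq:profile} at the levels where the two minima are attained shows that, for all $i$ and $j$,
\begin{equation}\label{eq:grid}
b_j\ge t_i+qa_i\qquad\text{or}\qquad a_i\ge t_j+qb_j.
\end{equation}

For $0\le i<n$ define
\[
x_i=\frac{a_{i+1}-a_i}{c_{i+1}},\qquad y_i=\frac{b_{i+1}-b_i}{c_{i+1}}.
\]
These numbers lie in $[0,1)$, and
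\begin{equation}\label{eq:telescope}
\prod_{i=0}^{n-1}(1-x_i)(1-y_i)\ge\prod_{i=0}^{n-1}(1-x_i-y_i)=\prod_{i=0}^{n-1}\frac{c_i}{c_{i+1}}=\frac{c_0}{c_n}.
\end{equation}

We now walk through pairs of indices, starting at $(0,0)$.  From $(i,j)$, move to $(i+1,j)$ if the first alternative of~\eqref{eq:grid} holds, and to $(i,j+1)$ otherwise.  Stop when one coordinate reaches $n$.  In a step of the first kind, Lemma~\ref{lem:energy} and~\eqref{eq:budget} give
\[
\frac{\Psi(a_i,b_j)}{\Psi(a_{i+1},b_j)}
\ge1-\frac{a_{i+1}-a_i}{Kt_i}
\ge1-\mu x_i
\ge(1-x_i)^\mu.
\]
By the symmetry of $\Psi$, a step of the second kind gives the factor $(1-y_j)^\mu$.  Each $x_i$ and each $y_j$ occurs at most once, and the unused factors are at most one.  Thus, if $\Psi_{\rm end}$ is the energy at the final pair, then~\eqref{eq:telescope} yields
\[
\Psi_{\rm end}\le\Psi(a_0,b_0)\left(\frac{c_n}{c_0}\right)^\mu\le K^{2K}(Kt_n)^\mu.
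\]
Here we used $a_0b_0\ge1$ and $1\le c_0\le K^2$.

If the last step is from $(n-1,j)$ to $(n,j)$, then $\Psi_{\rm end}\ge b_j\ge t_{n-1}=\mu t_n$.  The other case is symmetric.  It follows that $t_n^{1-\mu}\le K^{2K+1}/\mu$.  Since $\Lambda<t_n/\mu$, the theorem follows.
\end{proof}

\section{Proof of the lower bound}\label{sec:forcing}

\begin{theorem}[Level forcing for factors]\label{thm:forcing}
Every colouring of $K_\N$ contains a monochromatic copy of $\omega\cdot F$ of upper density at least $\varphi(\lambda(F))$.
\end{theorem}

\begin{proof}
Put $\theta^*=1/(2+qK)$, so that $\theta^*<1/2$.  By Lemmas~\ref{lem:constants} and~\ref{lem:assemble}, it is enough to prove that $\liminf u_c(n)/n\le\theta^*$ for one of the two colours $c$.

Take the partition from Proposition~\ref{prop:roles}.  If $R\cup B$ is finite, then $u_\red$ is bounded by part (i).  Otherwise, let $S_n$ consist of the $n$ smallest elements of $R\cup B$.  Let $u'_c(n)$ be the least number of elements of $S_n$ left uncovered by disjoint pieces of colour $c$ contained in $R\cup B$.  Adding the pieces that partition $M$ gives
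\[
u_c(\max S_n)\le u'_c(n)+|Z|,
\]
and $\max S_n\ge n$.  So, if the desired conclusion fails, there is $\theta\in(\theta^*,1/2)$ such that
\begin{equation}\label{eq:contrary}
u'_\red(n)>\theta n\quad\text{and}\quad u'_\blue(n)>\theta n\qquad\text{for all large }n.
\end{equation}
We shall turn~\eqref{eq:contrary} into a profile that contradicts Theorem~\ref{thm:smoothing}.

\medskip\noindent\emph{The reduced graph.}
Choose $\theta'\in(\theta^*,\theta)$ and define $K'$ by $2+qK'=1/\theta'$.  Then $0<K'<K$.  Fix an integer $\Lambda>C(q,K')$.  Next choose $\eta\le1/4$ such that $1/\eta$ is an integer and $5\eta\Lambda\le\theta-\theta'$.  Finally, let $n_0$ be a sufficiently large multiple of $1/\eta$, and put $N=\Lambda n_0$.

Cut $S_N$ into $1/\eta$ consecutive blocks of size $\eta N$, and split each block into its parts in $R$ and in $B$.  Apply Theorem~\ref{thm:regularity} to the red graph on $S_N$ with this partition.  We get $k\le k_0$ clusters of a common size $w$, where $kw\le N$ and $w\to\infty$ with $n_0$.  For each $n\le N$, the clusters contained in $S_n$ miss at most $2\eta N$ elements of $S_n$.

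Join a cluster $V\subseteq R$ to a cluster $W\subseteq B$ if the pair is $\eta$-regular.  Colour this edge red if the pair has red density at least $1/2$, and blue otherwise.  We write $N_\red$ and $N_\blue$ for neighbourhoods in this bipartite graph.

\medskip\noindent\emph{The capacity of one level.}
Fix a real $t\in[1,\Lambda]$, put $n=\lfloor tn_0\rfloor$, and let $\cB$ be the set of clusters contained in $B\cap S_n$.  Define
\[
d=\max_{\cY\subseteq\cB}\bigl(|\cY|-q|N_\red(\cY)|\bigr).
\]
The neighbours here may lie anywhere in $S_N$.  By the max-flow min-cut theorem, there are weights $z_{VW}\ge0$ on the red edges $VW$ with $W\in\cB$ such that
\[
\sum_Vz_{VW}\le1\ \text{ for each }W,\qquad
\sum_Wz_{VW}\le q\ \text{ for each }V,\qquad
\sum_{V,W}z_{VW}=|\cB|-d.
\]
For each such edge we choose $\lfloor(1-\eta)z_{VW}w/|I|\rfloor$ red pieces of type (c), with $Q\subseteq V$ and $J\subseteq W$, so that all the chosen pieces are disjoint.  This can be done greedily.  Since $q|N(I)|=|I|$, the pieces use at most $(1-\eta)w$ vertices of any cluster.  Hence the unused parts of $V$ and $W$ always have size at least $\eta w$, and red density at least $1/4$ between them.  They therefore span a red $K_{m,m}$.  By Proposition~\ref{prop:roles}(ii), its side in $V$ contains a set of size $|N(I)|$ that starts a red tail.  This set and any $|I|$ vertices of the other side form the next piece.

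These pieces cover at least $(1-\eta)w(|\cB|-d)-vk^2$ vertices in the clusters of $\cB$.  By Proposition~\ref{prop:roles}(ii), all but fewer than $m$ of the unused vertices of $R\cap S_n$ can be covered by disjoint red copies of $K_v$.  Consequently
\[
u'_\red(n)\le wd+3\eta N+vk^2+m.
\]
As $n_0$ is large, \eqref{eq:contrary} and the choice of $\eta$ give
\[
wd\ge\theta tn_0-4\eta N\ge\theta'tn_0+\eta N.
\]
Write $\kappa=\theta'n_0$.  We have found a set $\cY_t$ of clusters contained in $B\cap S_n$ with
\begin{equation}\label{eq:Y}
w|\cY_t|\ge\kappa\bigl(t+qb(t)\bigr)+\eta N,
\qquad\text{where}\quad b(t)=\frac{w|N_\red(\cY_t)|}{\kappa}.
\end{equation}
The same argument with the colours and the roles exchanged gives a set $\cX_t$ of clusters contained in $R\cap S_n$ with
\begin{equation}\label{eq:X}
w|\cX_t|\ge\kappa\bigl(t+qa(t)\bigr)+\eta N,
\qquad\text{where}\quad a(t)=\frac{w|N_\blue(\cX_t)|}{\kappa}.
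\end{equation}

\medskip\noindent\emph{Comparing two levels.}
Let $s,t\in[1,\Lambda]$.  If $\cX_s\subseteq N_\red(\cY_t)$, then~\eqref{eq:X} gives $b(t)\ge s+qa(s)$.  Otherwise some cluster of $\cX_s$ has no red edge to $\cY_t$, so it has blue edges to all but at most $\eta k$ members of $\cY_t$.  Then $\kappa a(s)\ge w|\cY_t|-\eta N$, and~\eqref{eq:Y} gives $a(s)\ge t+qb(t)$.  Thus $(a,b)$ is a profile on $[1,\Lambda]$.

The clusters in $\cX_t\cup\cY_t$ are disjoint subsets of $S_{\lfloor tn_0\rfloor}$.  Adding~\eqref{eq:Y} and~\eqref{eq:X}, we obtain
\[
2t+q\bigl(a(t)+b(t)\bigr)\le\frac{tn_0}{\kappa}=(2+qK')t.
\]
Hence $a(t)+b(t)\le K't$ on $[1,\Lambda]$.  Since $\Lambda>C(q,K')$, this contradicts Theorem~\ref{thm:smoothing}.
\end{proof}

\section{Sharpness on geometric scales}\label{sec:sharpness}

The construction in this section is due to Lamaison~\cite{Lam23} and extends the one in~\cite{CDLL19}.  We include a proof so that Theorem~\ref{thm:main} is self-contained.

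Fix $\xi>\max\{1,q\}$.  For $j\in\mathbb Z$ let
\[
w_j=\xi^j,\qquad r_j=w_j-qw_{j-1}=(\xi-q)\xi^{j-1}.
\]
For $t>0$ there is one odd and one even integer $j$ with $r_{j-2}<t\le r_j$.  Put $a_\xi(t)=w_{j-1}$ for the odd one, and $b_\xi(t)=w_{j-1}$ for the even one.  Both functions are non-decreasing.  If $r_{j-1}<t\le r_j$, the two integers are $j$ and $j+1$, and so
\begin{equation}\label{eq:geometric}
a_\xi(t)+b_\xi(t)=w_{j-1}+w_j=K_\xi r_{j-1}\le K_\xi t,
\qquad\text{where}\quad K_\xi=\frac{\xi(\xi+1)}{\xi-q}.
\end{equation}
For $q>1/3$, the choice $\xi=\sigma$ is admissible and gives $K_\xi=K$, because $q=\sigma^2/(2\sigma+1)$.  For $q\le1/3$, we have $K_\xi\to K$ as $\xi$ decreases to $1$.

\begin{proposition}[Geometric colourings]\label{prop:sharp}
For every $\xi>\max\{1,q\}$ there is a colouring of $K_\N$ in which each monochromatic copy of $\omega\cdot F$ has upper density at most $1-1/(2+qK_\xi)$.
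\end{proposition}

\begin{proof}
Let $L=2+qK_\xi$.  Distribute the positive integers, in increasing order, between two sets $R$ and $B$.  At stage $t=1,2,\ldots$, add integers to $R$ until it has $\lfloor t+qa_\xi(t)\rfloor$ elements, and then to $B$ until it has $\lfloor t+qb_\xi(t)\rfloor$ elements.  By~\eqref{eq:geometric}, the integers assigned up to stage $t$ are at most $Lt$.

The \emph{height} of the $i$th element of $R$ is the least odd $j$ with $i\le w_j$.  The height of the $i$th element of $B$ is the least even $j$ with $i\le w_j$.  Colour the edges inside $R$ red and those inside $B$ blue.  Colour an edge between $R$ and $B$ red if its end in $R$ has the smaller height, and blue otherwise.

Let $H$ be a red copy of $\omega\cdot F$, and let $Y$ be the set of integers assigned to $B$ up to stage $t$.  Take the even $j$ with $r_{j-2}<t\le r_j$.  Then $|Y|\le t+qw_{j-1}\le w_j$, so all heights in $Y$ are at most $j$.  The red neighbours of $Y$ therefore lie in $R$ and have height at most $j-1$, and there are at most $w_{j-1}=b_\xi(t)$ of them.

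The set $Y\cap V(H)$ is independent in $H$.  Applying the definition of $\lambda(F)$ in each copy of $F$ gives $|Y\cap V(H)|\le qb_\xi(t)$.  Thus $H$ misses at least $t-1$ of the integers up to $Lt$.  This holds for every $t\in\N$, so $H$ has upper density at most $1-1/L$.  The argument for blue is the same, using $R$ and the odd index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Graphs with an isolated vertex were treated in Section~\ref{sec:prelim}.  For all other graphs, the lower bound is Theorem~\ref{thm:forcing}.  The upper bound follows from Proposition~\ref{prop:sharp} and Lemma~\ref{lem:constants}, since $K_\xi$ can be made arbitrarily close to $K$.
\end{proof}

\section{Lamaison's function and forests}\label{sec:f}

\begin{definition}[Lamaison~\cite{Lam23}]\label{def:f}
For $\gamma\in(-1,1)$ and a continuous function $g:[0,\infty)\to\mathbb R$, let
\[
\Gamma^\pm_\gamma(g,t)=\min\{x\ge0:\gamma x\pm g(x)\ge t\},
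\]
where the minimum of the empty set is $+\infty$.  Put
\[
h(\gamma)=\inf_g\ \limsup_{t\to\infty}\frac{\Gamma^+_\gamma(g,t)+\Gamma^-_\gamma(g,t)}{t},
\]
with the infimum taken over all $1$-Lipschitz functions $g$ with $g(0)=0$.  For $\lambda>0$, define
\[
f(\lambda)=1-\left(\frac{2\lambda}{(1+\lambda)^2}\,h\!\left(\frac{\lambda-1}{\lambda+1}\right)+\frac{2\lambda}{1+\lambda}\right)^{-1},
\]
and set $f(0)=1$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $\gamma=(\lambda-1)/(\lambda+1)$, so that $1+\gamma=2/(1+q)$ and $1-\gamma=q(1+\gamma)$.  We show that
\begin{equation}\label{eq:h}
(1+\gamma)h(\gamma)=2+(1+q)K.
\end{equation}
Substituting this into Definition~\ref{def:f} gives $f(\lambda)=1-1/(2+qK)$, which is $\varphi(\lambda)$ by Lemma~\ref{lem:constants}.

For the lower bound in~\eqref{eq:h}, take an admissible $g$ for which the limit superior is finite.  Then $\Gamma^\pm_\gamma(g,t)$ is finite for all $t>0$, and we define $a$ and $b$ by
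\[
(1+\gamma)\Gamma^+_\gamma(g,t)=t+(1+q)a(t),\qquad
(1+\gamma)\Gamma^-_\gamma(g,t)=t+(1+q)b(t).
\]
Since $|g(x)|\le x$, both functions are non-negative.  Let $x=\Gamma^+_\gamma(g,s)$ and $x'=\Gamma^-_\gamma(g,t)$.  If $x\ge x'$, the Lipschitz condition gives
\[
s+t\le\gamma(x+x')+g(x)-g(x')\le(1+\gamma)x-q(1+\gamma)x',
\]
which rearranges to $a(s)\ge t+qb(t)$.  If $x\le x'$, we get $b(t)\ge s+qa(s)$ in the same way.  So $(a,b)$ is a profile on $(0,\infty)$.

Suppose that $a(t)+b(t)\le K't$ for some $0<K'<K$ and all $t\ge t_0$.  Then $a(t_0t)/t_0$ and $b(t_0t)/t_0$ satisfy the hypotheses of Theorem~\ref{thm:smoothing} for every $\Lambda$, which is impossible.  Hence $\limsup(a(t)+b(t))/t\ge K$, as required.

The upper bound in~\eqref{eq:h} is Lamaison's, and we recall the argument.  In the notation of Section~\ref{sec:sharpness}, let $g(0)=0$ and let $g$ be linear between the points
\[
x_j=\frac{1+q}2(w_j+w_{j-1}),\qquad g(x_j)=(-1)^{j+1}\frac{1+q}2(w_j-w_{j-1})\qquad(j\in\mathbb Z).
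\]
Its slopes are $\pm1$.  For odd $j$, the function $\gamma x+g(x)$ increases on $[x_{j-1},x_j]$ with slope $1+\gamma$, from $w_{j-2}-qw_{j-1}\le r_{j-2}$ to $r_j$.  It takes the value $t\in(r_{j-2},r_j]$ when $(1+\gamma)x=t+(1+q)w_{j-1}$.  For even $j$, the same is true of $\gamma x-g(x)$.  By~\eqref{eq:geometric},
\[
(1+\gamma)\bigl(\Gamma^+_\gamma(g,t)+\Gamma^-_\gamma(g,t)\bigr)\le\bigl(2+(1+q)K_\xi\bigr)t.
\]
Letting $K_\xi$ tend to $K$ completes the proof.
\end{proof}

For an infinite locally finite graph $H$, let $\mu(H,n)$ be the minimum of $|N(I)|$ over the independent sets $I$ of size $n$.

\begin{theorem}[Lamaison~\cite{Lam23}]\label{thm:forest-known}
Every infinite locally finite forest $H$ satisfies
\[
\rho(H)=\limsup_{n\to\infty}f\bigl(\mu(H,n)/n\bigr).
\]
\end{theorem}

\begin{corollary}[Forests]
Every infinite locally finite forest $H$ satisfies
\[
\rho(H)=\limsup_{n\to\infty}\varphi\bigl(\mu(H,n)/n\bigr).
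\]
In particular, the infinite rooted tree $T_k$ in which each vertex has $k$ children satisfies
\[
\rho(T_2)=\frac{21+\sqrt{12}}{33},\qquad \rho(T_k)=\frac{k+1}{2k}\quad(k\ge3).
\]
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:conj} and~\ref{thm:forest-known}.  In $T_k$, distinct vertices have disjoint sets of children, so $\mu(T_k,n)\ge kn$.  Equality is attained by the first $n$ vertices of even depth in breadth-first order.
\end{proof}

\section{Concluding remarks}

The Ramsey upper density of an infinite factor depends only on the least expansion of an independent set, and the edges inside the neighbourhood of that set do not matter.  Many levels are needed to see the exact value.  Taking $s=t$ in~\eqref{eq:profile} gives only $a(t)+b(t)\ge t$, which corresponds to the earlier bound $(\lambda+1)/(2\lambda+1)$.

The level smoothing theorem makes no reference to $F$, but the role split uses the bounded size of its copies: a monochromatic $K_v$ is already a piece.  Our argument therefore does not determine $\rho(H)$ for general locally finite graphs with large components, and it does not address more than two colours.

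\begin{thebibliography}{99}

\bibitem{BL23}
J.~Balogh and A.~Lamaison,
Ramsey upper density of infinite graph factors,
\emph{Illinois J. Math.} 67 (2023); arXiv:2010.13633.

\bibitem{BES75}
S.~A. Burr, P.~Erd\H{o}s and J.~H. Spencer,
Ramsey theorems for multiple copies of graphs,
\emph{Trans. Amer. Math. Soc.} 209 (1975), 87--99.

\bibitem{Chen26}
S.~Chen,
Binary smoothing and relative Tur\'an densities of ordered triangle-tails,
arXiv:2607.28697.

\bibitem{CDLL19}
J.~Corsten, L.~DeBiasio, A.~Lamaison and R.~Lang,
Upper density of monochromatic infinite paths,
\emph{Adv. Comb.} (2019), Paper No.~4; arXiv:1808.03006.

\bibitem{DM19}
L.~DeBiasio and P.~McKenney,
Density of monochromatic infinite subgraphs,
\emph{Combinatorica} 39 (2019), 847--878.

\bibitem{EG93}
P.~Erd\H{o}s and F.~Galvin,
Monochromatic infinite paths,
\emph{Discrete Math.} 113 (1993), 59--70.

\bibitem{KS96}
J.~Koml\'os and M.~Simonovits,
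Szemer\'edi's regularity lemma and its applications in graph theory,
in \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an,
On a problem of K.~Zarankiewicz,
\emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{Lam23}
A.~Lamaison,
Ramsey upper density of infinite graphs,
\emph{Combin. Probab. Comput.} 32 (2023).

\bibitem{LSW18}
A.~Lo, N.~Sanhueza-Matamala and G.~Wang,
Density of monochromatic infinite paths,
\emph{Electron. J. Combin.} 25 (2018), P4.29.

\bibitem{Sze78}
E.~Szemer\'edi,
Regular partitions of graphs,
in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978, 399--401.

\end{thebibliography}

\end{document}
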